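\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[margin=2cm,includefoot,footskip=30pt]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ev}{ev}

\title{Forbidden patterns of smooth maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The orbits of a piecewise monotone interval map always avoid some order patterns, and a widely used test for determinism in time series is based on this fact. We show that in dimension $d\ge2$ the existence of forbidden patterns is governed by a critical degree of smoothness $r_c(d)$. Every map of class $C^r$ with $r>r_c(d)$ has forbidden patterns when it is observed through almost any smooth function. For surfaces we find the exact value $r_c(2)=(3+\sqrt{11})/2$. Below this value there are diffeomorphisms of zero entropy that realize every permutation, for an open dense set of observables. In general $r_c(d)-d$ has order $\sqrt d$, and for $2\le d\le6$ we prove that $d+2$ derivatives are enough while $d+1$ are not.
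\end{abstract}

\maketitle

\section{Introduction}

In a sequence of independent samples from a continuous distribution, consecutive terms eventually appear in every possible relative order. Deterministic sequences are expected to miss some of these orders, and looking for the missing ones is a standard way to tell chaos from noise~\cite{AZS}.

Let $T:X\to X$ be a map, and let $f:X\to\R$ be a function, called the {\em observable}. We say that $x\in X$ {\em induces} the permutation $\pi\in\mathcal S_n$ if the numbers
$$f(x),\ f(Tx),\ \dots,\ f(T^{n-1}x)$$
are distinct and in the same relative order as $\pi_1,\dots,\pi_n$. A permutation induced by some point is an {\em allowed pattern} of $(T,f)$. The remaining permutations are its {\em forbidden patterns}.

When $T$ is a piecewise monotone interval map and $f(x)=x$, Bandt, Keller and Pompe~\cite{BKP} proved that the number of allowed patterns grows at the exponential rate given by the topological entropy. In particular, forbidden patterns exist. For several families of such maps, one knows the exact value of the parameter at which a given permutation stops being forbidden. This is the case for shifts~\cite{AEK,Elishifts}, for $\beta$-shifts~\cite{Elibeta}, and for negative $\beta$-shifts, which were treated by Elizalde and Moore~\cite{EM} and by Charlier and Steiner~\cite{CS}.

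A measured time series, however, is usually one observable of a system with several degrees of freedom. Amig\'o and Kennel~\cite{AK} studied expansive maps of a lexicographically ordered box, found numerical evidence of forbidden patterns in observations of the cat map and the H\'enon map, and conjectured that such patterns exist under more general conditions. The same expectation for projections of higher dimensional orbits is expressed in~\cite{ADT}. It is known that the patterns of a typical observable retain the entropy of the system~\cite{AKM}, but this bounds their number from below. Results of Misiurewicz~\cite{Mis} and of Maga and Szepessy~\cite{MS} show that the entropy formulas of~\cite{BKP} fail for general continuous interval maps.

In this paper we ask when determinism does force forbidden patterns. Some observables have to be excluded (see Example~\ref{ex:baire}). Following~\cite{SYC}, a property holds for {\em almost every} smooth observable on a compact manifold $M$ if there is a finite-dimensional space $P\subset C^\infty(M)$ such that, for each $f_0\in C^\infty(M)$, it holds for $f_0+p$ for Lebesgue almost every $p\in P$. Let $r_c(d)$ be the infimum of the real numbers $r\ge1$ such that every $C^r$ map of a compact $d$-dimensional manifold has forbidden patterns for almost every smooth observable. We will prove that
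$$r_c(2)=\frac{3+\sqrt{11}}2\approx3.158,$$
that $d+1<r_c(d)<d+2$ for $2\le d\le6$, and that
$$d+\left(\sqrt{2/e}-o(1)\right)\sqrt d\ \le\ r_c(d)\ <\ d+\lceil\sqrt d\,\rceil.$$
The upper bounds assume nothing about the dynamics: the map need not be invertible, and its critical points and periodic points are arbitrary. The lower bounds come from diffeomorphisms of zero entropy, close to the identity, for which an open dense set of observables has no forbidden patterns at all. We do not determine $r_c(d)$ exactly for $d\ge3$.

The situation resembles Sard's theorem, which requires a number of derivatives that grows with the dimension, as Whitney's example~\cite{Whi} shows. Our upper bound borrows from Yomdin's quantitative version of that theorem~\cite{Yom,YC} the idea of replacing a map by its Taylor polynomials and covering the resulting semialgebraic sets. The use of polynomial perturbations and interpolation along an orbit comes from Sauer, Yorke and Casdagli~\cite{SYC} and from Kaloshin and Hunt~\cite{KH}.

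In Section~\ref{sec:flat} we construct permutations that can only be induced by orbits that follow a level set of the observable very closely. In Section~\ref{sec:exist} we show that such orbits are too rare when the map is smooth enough, and we deduce that forbidden patterns exist. In Section~\ref{sec:build} we build maps that realize all permutations. The resulting bounds on $r_c(d)$ are collected in Section~\ref{sec:rc}.

Throughout the paper $d\ge2$, and $\ell$ is the largest integer smaller than $r$. If $r$ is not an integer, $C^r$ means that the derivatives of order $\ell$ are locally H\"older of exponent $r-\ell$. In all cases, a $C^r$ function differs from its Taylor polynomial of degree $\ell$ by $O(\sigma^r)$ on a ball of radius $\sigma$. Asymptotic notation refers to a scale $s$ tending to $0$, unless stated otherwise.

\section{Flat orbits}\label{sec:flat}

In this section and the next one, $M$ is a smooth $d$-dimensional submanifold of a Euclidean space, $T:M\to M$ is a $C^r$ map with $r>d+1$, and $X\subseteq M$ is a compact set with $T(X)\subseteq X$. Patterns are induced by points of $X$. Let $V$ be a finite-dimensional space of $C^r$ functions on $M$ that contains the restrictions of all polynomials of degree at most $\ell$. Fix an inner product on $V$, and define the $C^r$ map $\ev:M\to V$ by $\langle\ev(x),f\rangle=f(x)$. Since positive multiples of $f$ have the same patterns, we only consider $f$ in the unit ball of $V$.

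\begin{defn}
Let $S$ be an iterate of $T$, and let $x\in X$. The sequence $x_t=S^tx$, $0\le t\le N$, is an {\em $(N,\eps,s)$-flat orbit} of $S$ for $f$ if
$$s\le|x_i-x_j|\le s^{1-\eps}\quad\text{and}\quad|f(x_i)-f(x_j)|\le s^{r-\eps}\qquad\text{for all }i\ne j.$$
\end{defn}

We call $s$ {\em dyadic} if it is a negative power of $2$. The main result of this section is the following.

\begin{thm}\label{thm:flat}
For almost every $f$, the following holds. If $(T,f)$ has no forbidden patterns, then for every $N$ and every $\eps>0$ there is an iterate of $T$ that has an $(N,\eps,s)$-flat orbit for $f$ for infinitely many dyadic $s$.
\end{thm}

Lemmas~\ref{lem:interp} and~\ref{lem:sep} describe the observables that we discard. Lemma~\ref{lem:local} shows that the patterns can be realized by orbits that are nearly fixed, and Lemma~\ref{lem:pattern} provides the permutation to which we apply this fact. For vectors $v_1,\dots,v_k\in V$, let
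$$\lambda(v_1,\dots,v_k)=\min\{\|c_1v_1+\dots+c_kv_k\|:c_1^2+\dots+c_k^2=1\}.$$

\begin{lem}\label{lem:interp}
There is $c>0$ such that, if $k\le\ell$ and the points $x_0,\dots,x_k\in X$ are at mutual distances at least $s$, then
$$\lambda\big(\ev(x_1)-\ev(x_0),\dots,\ev(x_k)-\ev(x_0)\big)\ge cs^k.$$
\end{lem}

\begin{proof}
Given a unit vector $(c_1,\dots,c_k)$, choose $i$ with $|c_i|\ge k^{-1/2}$. The polynomial
$$y\mapsto\prod_{0\le j\le k,\ j\ne i}\frac{\langle y-x_j,\,x_i-x_j\rangle}{|x_i-x_j|^2}$$
has norm $O(s^{-k})$ in $V$, and its inner product with $\sum_jc_j(\ev(x_j)-\ev(x_0))$ equals $c_i$.
\end{proof}

The next lemma follows the covering argument of~\cite{SYC}. Let $A=(d+1)^2+1$.

\begin{lem}\label{lem:sep}
Almost every $f$ has the following property. For any times $t_0,\dots,t_{d+1}$ and all sufficiently small $s$, there is no $x\in X$ such that the points $T^{t_i}x$ are at mutual distances at least $s$ and the values $f(T^{t_i}x)$ are within $s^A$ of each other. In particular, no orbit has $d+2$ distinct points in one level set of $f$.
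\end{lem}

\begin{proof}
Fix the times. It is enough to consider dyadic $s$, with $(2s)^A$ in place of $s^A$. Among the $x\in X$ that satisfy the condition on the distances, choose a maximal $s^A$-separated set, which has $O(s^{-Ad})$ elements. If the property fails for $f$ at scale $s$, then at one of these elements the $d+2$ values are within $O(s^A)$ of each other. For each element, Lemma~\ref{lem:interp} with $k=d+1$ shows that this happens for a set of $f$ of volume $O(s^{(A-d-1)(d+1)})$. The total volume is $O(s^{A-(d+1)^2})=O(s)$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{lem}\label{lem:local}
Suppose that $f$ is as in Lemma~\ref{lem:sep} and that $(T,f)$ has no forbidden patterns. Let $S=T^{(d+1)!}$. Then every permutation is induced, for the pair $(S,f)$, by points $x\in X$ with $|Sx-x|$ arbitrarily small.
\end{lem}

\begin{proof}
Choose a sequence $w=w_0w_1\dots$ of distinct numbers in $[0,1]$ whose shifts $w_{[t,\infty)}$ are equidistributed for the product Lebesgue measure on $[0,1]^{\mathbb N}$. Almost every sequence will do. For each $n$ there is a point $x^{(n)}$ that induces the pattern of $w_0\dots w_{n-1}$. Thus $f(T^tx^{(n)})=F_n(w_t)$ for $t<n$, where the $F_n$ are nondecreasing, uniformly bounded functions on $[0,1]$.

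Pass to a subsequence along which $F_n$ converges pointwise to a function $F$, and the uniform measures on the points
\begin{equation}\label{eq:emp}
(T^tx^{(n)},w_{[t,\infty)}),\qquad 0\le t<n,
\end{equation}
converge weakly to a measure $\nu$. This measure is invariant under the product of $T$ and the shift, and its second marginal is the product Lebesgue measure. If $(x,u)$ is in the support of $\nu$ and $F$ is continuous at $u_0$, then $f(x)=F(u_0)$, because the $F_n$ are monotone. Hence $\nu$-almost surely $f(T^tx)=F(u_t)$ for all $t$. It follows that the functions $f\circ T^t$ are independent and identically distributed under the first marginal $\mu$ of $\nu$.

Their common distribution has an atom. Otherwise, cutting $\R$ into $k$ sets of equal probability would show that $\mu$ has entropy at least $\log k$ for every $k$, whereas a Lipschitz map of a compact subset of a Euclidean space has finite topological entropy. So $\mu$-almost every orbit visits a level set infinitely often, and it is eventually periodic by Lemma~\ref{lem:sep}. An independent, identically distributed sequence that is almost surely eventually periodic is almost surely constant. Therefore almost every orbit lies in one level set, and has at most $d+1$ points. By Poincar\'e recurrence it is periodic, so $Sx=x$ for $\mu$-almost every $x$.

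Let $\pi\in\mathcal S_m$, $q=(d+1)!$ and $\delta>0$. The set of pairs $(x,u)$ such that $|Sx-x|<\delta$ and $u_0u_q\dots u_{(m-1)q}$ has pattern $\pi$ is open, and its $\nu$-measure is $1/m!$. For large $n$ in our subsequence it contains a positive proportion of the points~\eqref{eq:emp}, and so it contains one with $t<n-mq$. The point $T^tx^{(n)}$ induces $\pi$ for $(S,f)$.
\end{proof}

\begin{lem}\label{lem:pattern}
For every $N$ there is a permutation $\pi$, depending only on $N$, $d$ and $r$, with the following property. Let $S$ be an iterate of $T$, suppose that $x\in X$ induces $\pi$ for $(S,f)$, and let $s$ be the smallest distance between two of the points $x,Sx,\dots,S^Nx$. Then the values of $f$ at these points are within $Cs^r$ of each other, where $C$ does not depend on $x$.
\end{lem}

\begin{proof}
Let $J$ be the dimension of the space of polynomials of degree at most $\ell$ in $d$ variables. We index the entries of $\pi$ by the times $0,1,2,\dots$. Each entry after time $N$ is declared to be {\em high} or {\em low}, meaning that it is larger, respectively smaller, than all the entries at times $0,\dots,N$. We require that each of the $2^{J+1}$ words of length $J+1$ in the letters high and low occurs at consecutive times $t,\dots,t+J$, for some multiple $t>N$ of $N!$. Let $\pi$ be any permutation of this form.

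Write $x_t=S^tx$. We may assume that $s$ is small. Suppose that $s=|x_{i+q}-x_i|$, where $0\le i<i+q\le N$. Since $S$ is Lipschitz on $X$, we have $|x_{t+q}-x_t|=O(s)$ for all $t\ge i$ up to the length of $\pi$. As $q$ divides $N!$, the points $x_t$ at which the words begin are all within $O(s)$ of $x_{N!}$.

Let $[c-R,c+R]$ be the smallest interval containing $f(x_0),\dots,f(x_N)$. In a chart around $x_{N!}$, taken from a fixed finite collection, the Taylor polynomials of degree $\ell$ at $x_{N!}$ of the $J+1$ functions $f\circ S^k-c$, $0\le k\le J$, are linearly dependent. Thus there is a combination
$$G=\sum_{k=0}^Jc_k\,(f\circ S^k-c),\qquad\sum_{k=0}^J|c_k|=1,$$
that satisfies $G(y)=O(|y-x_{N!}|^r)$. Let $t$ be the time at which we placed the word that is high where $c_k\ge0$ and low elsewhere. Then $c_k(f(x_{t+k})-c)\ge|c_k|R$ for every $k$. Hence $R\le G(x_t)=O(s^r)$.
\end{proof}

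\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Let $f$ and $S$ be as in Lemma~\ref{lem:local}. We may assume that $N\ge d+1$. Choose $I$ with $r(1+\eps)^I>A$, and let $\pi$ be given by Lemma~\ref{lem:pattern} for $N'=(I+1)N^{I+1}$. Take $x$ inducing $\pi$ with $|Sx-x|$ small, and write $x_t=S^tx$.

We define arithmetic progressions $W_0,\dots,W_I$ with $N+1$ terms each, starting with $W_0=\{0,\dots,N\}$. Let $s_i$ be the smallest distance between two points with times in $W_i$. If it is attained at the times $t<t+q$, let $W_{i+1}=\{t,t+q,\dots,t+Nq\}$. All of these progressions lie in $[0,N']$. We have $|Sx-x|\ge s_0\ge\dots\ge s_I>0$, and the points with times in $W_{i+1}$ form a set of diameter $O(s_i)$. By Lemma~\ref{lem:pattern}, all the values $f(x_t)$ with $t\le N'$ are within $O(s_I^r)$ of each other.

If $s_{i+1}<s_i^{1+\eps}$ for every $i<I$, then $s_I^r=o(s_0^A)$, which contradicts Lemma~\ref{lem:sep} once $s_0$ is small. So $s_{i+1}\ge s_i^{1+\eps}$ for some $i$. Let $s$ be the largest dyadic number not exceeding $s_{i+1}$. The points with times in $W_{i+1}$ have mutual distances between $s$ and $O(s^{1/(1+\eps)})$, and their values are within $O(s^r)$. For small $s$ they form an $(N,\eps,s)$-flat orbit of $S^q$, for some $q\le N^I$. As $|Sx-x|\to0$, one value of $q$ occurs for infinitely many $s$.
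\end{proof}

\section{Existence of forbidden patterns}\label{sec:exist}

We keep the notation of Section~\ref{sec:flat}, and we define
\begin{equation}\label{eq:kappa}
\kappa_d(r)=\sum_{k=d}^{\ell}(r-k)-\frac{d(d-1)}{2r}.
\end{equation}
This is a continuous increasing function of $r$, and $\kappa_d(d+1)<1$.

\begin{thm}\label{thm:exist}
If $\kappa_d(r)>1$, then $(T,f)$ has forbidden patterns for almost every $f\in V$. In particular, for every $f_0\in C^r(M)$, the pair $(T,f_0+p)$ has forbidden patterns for almost every polynomial $p$ of degree at most $\ell$.
\end{thm}

\begin{example}
Since $\kappa_2(4)=11/4$, the theorem applies to every $C^4$ map of a surface and every compact invariant set, such as an attractor of the return map of a periodically forced oscillator. Almost every cubic perturbation of a given $C^4$ observable has forbidden patterns.
\end{example}

To prove the theorem we bound the volume of the set of observables that have a flat orbit. Lemmas~\ref{lem:pieces} and~\ref{lem:volume} do this for a family of orbits with $d-1$ parameters, and Lemma~\ref{lem:slice} reduces the general case to that one.

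We say that a semialgebraic set has {\em bounded complexity} if it is defined by a bounded number of polynomial conditions of bounded degree in a bounded number of variables, with arbitrary coefficients. By the Tarski--Seidenberg theorem, we may also use quantifiers in the definition. We need two standard facts, which can be found in~\cite[Chapters 4 and 5]{YC}.
\begin{enumerate}[(S1)]
\item A set of bounded complexity has a bounded number of connected components.
\item If a set of bounded complexity has dimension at most $j$, then its intersection with a ball of bounded radius can be covered by $O(\tau^{-j})$ balls of radius $\tau$, uniformly for $0<\tau\le1$.
\end{enumerate}

Let $\eta>0$ be the reciprocal of a large integer. In particular we assume $\ell+2\eta<r$. Given $C^r$ maps $v_1,\dots,v_\ell$ from a cube to $V$, we say that a point $x$ is {\em regular} if
$$\lambda(v_1(x),\dots,v_k(x))\ge s^{k+\eta}\qquad\text{for }1\le k\le\ell.$$
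A regular point is a {\em witness} for $f$ if $|\langle v_k(x),f\rangle|\le s^{r-\eta}$ for $1\le k\le\ell$. At a regular point, let $e_1(x),\dots,e_\ell(x)$ be the Gram--Schmidt orthonormalization of $v_1(x),\dots,v_\ell(x)$. The vector $e_k$ is a combination of $v_1,\dots,v_k$ with coefficients at most $s^{-k-\eta}$ in absolute value. Thus a witness for $f$ satisfies
\begin{equation}\label{eq:width}
\langle e_k(x),f\rangle=O(w_k),\qquad\text{where }w_k=s^{r-k-2\eta}.
\end{equation}
Moreover, at a regular point,
\begin{equation}\label{eq:GS}
\text{changing $v_1,\dots,v_k$ by at most $\zeta=o(s^{k+\eta})$ changes $e_k$ by $O(\zeta s^{-k-\eta})$,}
\end{equation}
because the same bound holds for the orthogonal projections onto the spans of $v_1,\dots,v_{k-1}$ and of $v_1,\dots,v_k$. Define $\sigma_k$ by
$$\sigma_k^r=s^{k+(r+2)\eta}.$$

In the next two lemmas the cube is $[0,1]^{d-1}$, and the implied constants depend on the $v_k$ only through a bound on their $C^r$ norms. The first lemma says that, for the purpose of covering, $e_k$ behaves like a map with Lipschitz constant $1/\sigma_k$.

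\begin{lem}\label{lem:pieces}
The regular points can be partitioned into $O(s^{-(d-1)})$ sets of diameter $O(s)$, on each of which $e_k$ varies by $O(s/\sigma_k)$ for every $k$.
\end{lem}

\begin{proof}
For $\sigma=1,s^\eta,s^{2\eta},\dots,s$, we find a partition into $O(\sigma^{-(d-1)})$ sets of diameter $O(\sigma)$ on which $e_k$ varies by $O(\sigma/\sigma_k)$. The case $\sigma=1$ is trivial. Since the number of steps is $1/\eta$, the constants may grow at each step.

Let $P$ be one of the sets for $\sigma$, fix $x_0\in P$, and let $\sigma'=\sigma s^\eta$. We only need to consider the indices $k$ with $\sigma'<\sigma_k$, because $e_k$ is a unit vector. Replace the $v_i$ by their Taylor polynomials at $x_0$, and let $\tilde e_k$ be the resulting Gram--Schmidt vectors, where defined. On $P$, the error in the $v_i$ is
$$O(\sigma^r)=O\big((\sigma'/\sigma_k)^r\,s^{k+2\eta}\big).$$
By~\eqref{eq:GS}, $\tilde e_k$ is defined on $P$, and $\tilde e_k-e_k=O(\sigma'/\sigma_k)$ there. The image of the map
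$$x\mapsto\left(\frac{x-x_0}{\sigma},\ \Big(\frac{\sigma_k}{\sigma}\big(\tilde e_k(x)-e_k(x_0)\big)\Big)_{k}\right)$$
has bounded complexity and dimension at most $d-1$, and the image of $P$ lies in a ball of bounded radius. By (S2), the image of $P$ is covered by $O(s^{-\eta(d-1)})$ balls of radius $s^\eta$. Their preimages split $P$ into sets with the properties required for $\sigma'$.
\end{proof}

\begin{lem}\label{lem:volume}
If $\eta$ is small enough, the set of $f$ in the unit ball of $V$ that have a witness has volume $O(s^{\kappa_d(r)-C_0\eta})$, where $C_0$ depends only on $d$ and $r$.
\end{lem}

\begin{proof}
For $k\le\ell$, let $\omega_k=s/\sigma_k$ and $\tau_k=w_k/\omega_k$. These are powers of $s$ with exponents $(r-k)/r+O(\eta)$ and $(r-k)(1-1/r)+O(\eta)$, respectively. For small $\eta$ they all tend to $0$, and $\tau_1\le\dots\le\tau_\ell$.

Let $P$ be one of the sets in Lemma~\ref{lem:pieces}, and fix $x_0\in P$. Complete $e_1(x_0),\dots,e_\ell(x_0)$ to an orthonormal basis $(e_i^0)$ of $V$, set $\omega_i=1$ for $i>\ell$, and introduce coordinates $q=(q_i)$ by writing $f=\sum_i\omega_iq_ie_i^0$. If $f$ has a witness $x\in P$, then $q$ is bounded, by~\eqref{eq:width} and Lemma~\ref{lem:pieces}.

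Define $\tilde e_k$ from the Taylor polynomials at $x_0$, as before. The error in the $v_i$ on $P$ is now $O(s^r)$, so $\tilde e_k-e_k=O(w_k)$ on $P$ for all $k\le\ell$. Therefore~\eqref{eq:width} gives
\begin{equation}\label{eq:rescaled}
\sum_iL_{ki}(x)q_i=O(\tau_k),\qquad\text{where }L_{ki}(x)=\frac{\omega_i}{\omega_k}\langle\tilde e_k(x),e_i^0\rangle.
\end{equation}
On $P$ we have $\tilde e_k=e_k^0+O(\omega_k)$, and so $L_{ki}=\delta_{ki}+O(\omega_i)$. Thus the matrices $L(x)$ with $x\in P$ are bounded, and their first $\ell$ columns form a matrix close to the identity. They lie in a set of bounded complexity and dimension at most $d-1$. By (S2), we can select $O(\tau_d^{-(d-1)})$ of them so that all the others are within $O(\tau_d)$ of a selected one.

Replacing $L(x)$ by a selected matrix changes the bound in~\eqref{eq:rescaled} to $O(\max\{\tau_k,\tau_d\})$. The bounded vectors $q$ that satisfy these inequalities form a set of volume $O(\tau_d^{d-1}\tau_d\tau_{d+1}\cdots\tau_\ell)$. Adding over the selected matrices and returning to the original coordinates, the observables with a witness in $P$ form a set of volume
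$$O\left(\prod_{k=1}^\ell\omega_k\prod_{k=d}^\ell\tau_k\right)=O\left(\prod_{k=1}^{d-1}\frac{s}{\sigma_k}\prod_{k=d}^\ell w_k\right).$$
There are $O(s^{-(d-1)})$ sets $P$, so the total volume is $O\big(\prod_{k<d}\sigma_k^{-1}\prod_{k\ge d}w_k\big)$. This is the stated bound.
\end{proof}

Now let $S$ be an iterate of $T$, and take
$$v_k(x)=\ev(S^kx)-\ev(x),\qquad1\le k\le\ell.$$
Cover $X$ by the interiors of finitely many coordinate cubes $[0,1]^d$ of $M$. A {\em slice} is a subset of one of these cubes obtained by fixing one coordinate.

\begin{lem}\label{lem:slice}
Let $\eps=\eta/(r+1)$. There is an $N$, depending only on $d$, $r$ and $\dim V$, with the following property. For small $s$ there is a collection of $O(1/s)$ slices such that, if $S$ has an $(N,\eps,s)$-flat orbit for $f$, then $f$ has a witness in one of them.
\end{lem}

\begin{proof}
A flat orbit $x_0,\dots,x_N$ lies in a cube $Q$ of side $O(s^{1-\eps})$ inside one of the charts. On $Q$, each $v_k$ differs from a Taylor polynomial $\tilde v_k$ by $O(s^{r-r\eps})=o(s^{r-\eta})$. Let $Z$ be the set of $x\in Q$ such that
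$$\lambda(\tilde v_1(x),\dots,\tilde v_k(x))\ge2s^{k+\eta}\quad\text{and}\quad|\langle\tilde v_k(x),f\rangle|\le\tfrac12s^{r-\eta}\qquad\text{for }1\le k\le\ell.$$
For small $s$, every point of $Z$ is a witness for $f$. By Lemma~\ref{lem:interp} and flatness, $Z$ contains $x_0,\dots,x_{N-\ell}$.

The complexity of $Z$ is bounded in terms of $d$, $r$ and $\dim V$. By (S1), we can choose $N$ so that two of these points must lie in the same connected component of $Z$. They are at distance at least $s$, so one of their coordinates differs by more than $cs$, for a constant $c>0$. The component then meets a slice on which this coordinate is a multiple of $cs$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Choose $\eta$ small enough for Lemma~\ref{lem:volume} and so that $\kappa_d(r)-C_0\eta>1$. Take $N$ and $\eps$ as in Lemma~\ref{lem:slice}. For each iterate $S$, applying Lemma~\ref{lem:volume} to the slices shows that the observables with an $(N,\eps,s)$-flat orbit of $S$ form a set of volume $O(s^{\kappa_d(r)-C_0\eta-1})$. This is summable over dyadic $s$. Hence, for almost every $f$, each iterate has flat orbits at only finitely many dyadic scales. By Theorem~\ref{thm:flat}, almost every $f$ has forbidden patterns.

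For the second statement, let $V$ be spanned by $f_0$ and the polynomials of degree at most $\ell$. The observables in $V$ without forbidden patterns form a Borel cone of measure zero, and the claim follows from Fubini's theorem.
\end{proof}

\section{Building maps}\label{sec:build}

In this section we reverse the argument. Suppose that an orbit moves by steps of size $s$ and that $f$ is constant along it up to $o(s^r)$. Then a change of coordinates that is small in the $C^r$ norm can put the values of $f$ in any prescribed order. The difficulty is that the map has to be chosen before the observable, so it must contain such an orbit for all observables at once.

\begin{thm}\label{thm:build}
Suppose that $r>1$ satisfies one of the following conditions:
\begin{enumerate}[(a)]
\item $r(r-d-1)<\min\{1,(d-1)/2\}$;
\item $r\ge d$ is an integer, and there are integers $a,j\ge1$ with $a+j+2=d$ and
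$$\binom{r-d+2}{2}<(a+1)\sum_{i=0}^{j-1}\frac1{r-i}.$$
\end{enumerate}
Let $M$ be a compact $d$-dimensional manifold, and let $o\in M$. Then there is a $C^r$ diffeomorphism $T$ of $M$, with zero topological entropy and arbitrarily $C^r$-close to the identity, such that $(T,f)$ has no forbidden patterns for any $f\in C^\infty(M)$ with $df(o)\ne0$.
\end{thm}

Denote the first two coordinates of $\R^d$ by $u$ and $z$. Given an open ball $U$, let $U'$ be the concentric ball of half the radius. A {\em push} in $U$ is a $C^\infty$ diffeomorphism of $\R^d$ that is the identity outside a compact subset of $U$, and that increases the $u$-coordinate of every point that it moves. Let $\F=\F(U,B,D)$ be the set of functions on $U$ whose $C^D$ norm is at most $B$ and that satisfy $\partial_zf\ge1/B$.

\begin{defn}\label{def:att}
An exponent $r>1$ is {\em attainable} if there are $\eta>0$ and $D\ge2$ with the following property. Given $U$, $B$, $n$ and $\delta>0$, for all small $s$ there is a push $T$ in $U$ with $\|T-\id\|_{C^r}\le\delta$ such that, for every $f\in\F$, some orbit segment $y_0,\dots,y_{n-1}$ of $T$ in $U'$ satisfies
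\begin{equation}\label{eq:serve}
u(y_t)\in(t+n\Z)s,\qquad y_t-y_0=O(s),\qquad f(y_t)-f(y_0)=O(s^{r+\eta}).
\end{equation}
\end{defn}

In this section the implied constants may depend on $U$, $B$, $n$ and $\delta$, but not on $s$ or on $f\in\F$. Lemma~\ref{lem:assemble} reduces the theorem to showing that $r$ is attainable, which we do in Propositions~\ref{prop:flow} and~\ref{prop:shear}.

\begin{lem}\label{lem:assemble}
The conclusion of Theorem~\ref{thm:build} holds for every attainable $r$.
\end{lem}

\begin{proof}
Fix $U$, $B$ and $\pi\in\mathcal S_n$, and let $T$ be as in Definition~\ref{def:att}. Let $\phi$ be a smooth $n$-periodic function with $\phi(t)=\pi_{t+1}$ for $t=0,\dots,n-1$, and let $\chi$ be a bump function in $U$ that equals $1$ on $U'$. Let $h$ be the map that adds $s^{r+\eta/2}\phi(u/s)\chi$ to the coordinate $z$. Then $\|h-\id\|_{C^r}=O(s^{\eta/2})$, and $h$ preserves $u$. Thus $hTh^{-1}$ is a push in $U$, which is as $C^r$-close to the identity as we like if $\delta$ and $s$ are small. By~\eqref{eq:serve}, its orbit $h(y_t)$ satisfies
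$$f(h(y_t))=f(y_0)+s^{r+\eta/2}\big(\pi_{t+1}\,\partial_zf(y_0)+o(1)\big).$$
For small $s$, it follows that $\pi$ is an allowed pattern of $(hTh^{-1},f)$ for every $f\in\F$.

Now work in a chart around $o$. List all triples consisting of a permutation $\pi$, a positive integer $B$, and one of the $2d$ signed coordinates. Choose balls $U_1,U_2,\dots$ with disjoint closures that converge to $o$. In $U_i$, carry out the above construction for the $i$th triple, with the signed coordinate in the role of $z$ and another coordinate in the role of $u$. This gives pushes $T_i$, which we can choose with $\sum_i\|T_i-\id\|_{C^r}$ arbitrarily small. The map that equals $T_i$ on $U_i$ and the identity elsewhere is then a $C^r$ diffeomorphism of $M$. Its only recurrent points are fixed points, so its topological entropy is zero by the variational principle.

Let $f$ be smooth with $df(o)\ne0$, and let $\pi$ be given. For one of the signed coordinates, we have $f\in\F(U,B,D)$ whenever $B$ is large and $U$ is close to $o$. Infinitely many triples contain $\pi$ and this coordinate, and so one of the $T_i$ realizes $\pi$ for $f$.
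\end{proof}

Both of our constructions divide part of $U$ into many {\em cells}. Within a cell, the position of the initial point is used to match the lower order derivatives of a level set of $f$. The higher order derivatives are guessed at random, independently in each cell.

\begin{lem}\label{lem:random}
Suppose that a push depends on independent random parameters, one for each of $m$ cells. Suppose that for each $f\in\F$ and each cell there is an event of probability at least $p$, depending only on the parameter of that cell, on which an orbit satisfying~\eqref{eq:serve} exists. If $mp\ge s^{-\gamma}$ for a constant $\gamma>(r+\eta)d/D$, then for small $s$ some choice of the parameters provides such an orbit for every $f\in\F$.
\end{lem}

\begin{proof}
By the Kolmogorov--Tikhomirov bound~\cite{KT}, a bounded set of $C^D$ functions on a ball in $\R^d$ has a $\zeta$-net in the uniform norm with $\exp(O(\zeta^{-d/D}))$ elements. Take such a net in $\F$, with $\zeta=s^{r+\eta}$. For each of its elements, the probability that all the cells fail is at most $\exp(-s^{-\gamma})$. So for small $s$ some choice works for the whole net. Condition~\eqref{eq:serve} is preserved when $f$ changes by at most $\zeta$.
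\end{proof}

In what follows $\gamma$ depends only on $d$, $r$ and the exponents that we choose, and we take $D$ sufficiently large in terms of these.

\begin{prop}\label{prop:flow}
If $r$ satisfies condition (a) of Theorem~\ref{thm:build}, then it is attainable.
\end{prop}

\begin{proof}
By the hypothesis, there are numbers $\alpha$ and $\beta$ with
$$\max\{0,r-d-1\}<\beta<\alpha<1/r\qquad\text{and}\qquad2\beta<(d-1)\alpha.$$
Let $\sigma=s^\alpha$, $w=s^\beta$ and $\eta=d+1+\beta-r$. Note that $s=o(\sigma)$ and $\sigma=o(w)$. The cells are disjoint balls in $U'$ whose radius is a large constant times $\sigma$, and their number is of order $\sigma^{-d}$.

We describe the push in one cell, taking its center as the origin. Let $K$ be a large constant. The parameter of the cell is a uniformly random point $b''=(b_d,b_{d+1})\in[-K,K]^2$. For $b'=(b_1,\dots,b_{d-1})\in[-2K,2K]^{d-1}$ and $b=(b',b'')$, consider the curve
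$$\Gamma_b(u)=\left(u,\ \sigma b_1+\sum_{i=1}^{d+1}\frac{b_iu^i}{i!},\ \sigma b_2,\dots,\sigma b_{d-1}\right),\qquad|u|\le\sigma/2.$$
The rescaled map $(\bar u,b')\mapsto\Gamma_b(\sigma\bar u)/\sigma$ differs by $O(\sigma)$, with all its derivatives, from the embedding $(\bar u,b')\mapsto(\bar u,(1+\bar u)b_1,b_2,\dots,b_{d-1})$. So for small $s$ we can use $(u,b')$ as coordinates on a part of the cell. In these coordinates, let $T$ be the time-$s$ map of the vector field $\chi(u/\sigma,b')\,\partial_u$, where $\chi\ge0$ is a fixed bump function that equals $1$ on $[-1/4,1/4]\times[-K,K]^{d-1}$. Doing this in all cells gives a push, and rescaling shows that $\|T-\id\|_{C^r}=O(s\sigma^{-r})=o(1)$.

Fix $f\in\F$ and a cell, and let
$$H_k(u,b)=\frac{d^k}{du^k}f(\Gamma_b(u)).$$
These functions and their first derivatives are bounded for $k\le d+2$. For $k\le d+1$, the function $b\mapsto H_k(u,b)$ is within $O(\sigma)$, in the $C^1$ norm, of a polynomial of the form
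$$\partial_zf(0)\,b_k+P_k(b_1,\dots,b_{k-1}),$$
where $P_k$ has bounded coefficients. This triangular system has a polynomial inverse with coefficients bounded in terms of $B$. Take $K$ large in terms of $B$. By the implicit function theorem, for small $s$ the equations $H_1=\dots=H_{d-1}=0$ have a solution $b'=b'(u,b'')\in[-K,K]^{d-1}$ with bounded first derivatives. Let $g_k(u,b'')$ be the value of $H_k$ at this solution. By the triangular form, the map $b''\mapsto(g_d(0,b''),g_{d+1}(0,b''))$ has bounded Lipschitz constant, and its image contains $[-1,1]^2$. Hence the event
\begin{equation}\label{eq:event}
|g_d(0,b'')|\le\sigma w/100,\qquad w\le g_{d+1}(0,b'')\le2w
\end{equation}
has probability at least a constant times $\sigma w^2$.

Suppose that~\eqref{eq:event} holds. For $|u|\le\sigma/4$ we then have $g_d=O(\sigma)$ and $w/2\le g_{d+1}\le3w$. Differentiating the equations $H_1=\dots=H_{d-1}=0$ with respect to $u$, and using that $\partial_uH_k=H_{k+1}$, we get $\partial_ub'=O(|g_d|)=O(\sigma)$. Therefore
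$$\partial_ug_d=g_{d+1}+O(\sigma)\in[w/3,4w],$$
and $g_d$ has a zero with $|u|\le\sigma/30$. Within $ns$ of this zero there is a value $u_0$ whose $u$-coordinate, measured from the original origin of $\R^d$, is a multiple of $ns$. It satisfies $g_d(u_0,b'')=O(sw)$.

Take $b'=b'(u_0,b'')$. The points $y_t=\Gamma_b(u_0+ts)$, $0\le t<n$, form an orbit segment of $T$, and Taylor's formula gives
$$f(y_t)-f(y_0)=O(s^d\cdot sw+s^{d+1}w+s^{d+2})=O(s^{r+\eta}).$$
So~\eqref{eq:serve} holds. The number of cells times the probability of~\eqref{eq:event} is at least a constant times $\sigma^{1-d}w^2=s^{2\beta-(d-1)\alpha}$. The exponent is negative, and Lemma~\ref{lem:random} finishes the proof.
\end{proof}

In large dimension it is better to spend some of the coordinates on a chain of shears. The chain amplifies very small perturbations, and this allows us to use much smaller cells.

\begin{prop}\label{prop:shear}
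If $r$ satisfies condition (b) of Theorem~\ref{thm:build}, then it is attainable.
\end{prop}

\begin{proof}
Write the points of $\R^d$ as $(u,z_0,\dots,z_a,\xi)$, where $z_0=z$ and $\xi=(\xi_0,\dots,\xi_{j-1})$. Move the origin to a point within $ns$ of the center of $U$ whose $u$-coordinate is a multiple of $ns$. Let $\eta\in(0,1)$ be small. Let $\chi\ge0$ be a bump function in $U$ that equals $1$ on $U'$, and define
$$T=\id+\chi\cdot\big(s,\ \rho z_1,\dots,\rho z_a,\ \rho^{-a}s^{a+1}R(u,\xi),\ 0,\dots,0\big).$$
Here $\rho>0$ is a constant, small in terms of $U$ and $\delta$, and $R$ is a smooth function that we will choose with $\|s^{a+1}R\|_{C^r}=O(s^\eta)$. For small $s$, the map $T$ is a push with $\|T-\id\|_{C^r}\le\delta$.

We first find the function $R$ that would be suitable for a given $f\in\F$. For $\xi$ in a fixed small neighborhood of $0$, the level set of $f(\,\cdot\,,\xi)$ through the origin is locally a graph $z_0=\Lambda(u,z_1,\dots,z_a;\xi)$, with uniformly bounded derivatives. Write $\Delta Z(u)=Z(u+s)-Z(u)$, and define functions near $u=0$ by $Z_0=0$ and
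$$Z_{i+1}(u)=\Lambda\big(u,\rho^{-1}\Delta Z_i(u),\dots,\rho^{-a}\Delta^aZ_i(u);\xi\big).$$
Since $\|\Delta Z\|_{C^k}\le s\|Z\|_{C^{k+1}}$ and $D$ is large, induction gives $Z_{i+1}-Z_i=O(s^i)$ in the $C^{r+1}$ norm for $i\le r+1$. Let $Z=Z_{r+1}$, and let
$$Y(u)=\big(u,Z(u),\rho^{-1}\Delta Z(u),\dots,\rho^{-a}\Delta^aZ(u),\xi\big),\qquad W(u)=s^{-a-1}\Delta^{a+1}Z(u).$$
For $0\le u\le ns$, the point $Y(u)$ is within $O(s)$ of $(0,\dots,0,\xi)$ and within $O(s^{r+1})$ of the level set. The points $T(Y(u))$ and $Y(u+s)$ differ only in the coordinate $z_a$, where the difference is $\rho^{-a}s^{a+1}(R(u,\xi)-W(u))$. Consequently, if
\begin{equation}\label{eq:match}
R(u,\xi)-W(u)=O(s^{r+\eta-a-1})\qquad\text{for }0\le u\le ns,
\end{equation}
then $T^t(Y(0))=Y(ts)+O(s^{r+\eta})$ for $t<n$, and this orbit satisfies~\eqref{eq:serve}. The function $W$ has bounded $C^{r-a}$ norm, so
$$W(u)=\sum_{i=0}^{r-a-1}W_i(\xi)u^i+O(|u|^{r-a}).$$
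The coefficients $W_i$ are continuous in $\xi$, and $|W_i|\le K-1$ for a constant $K$ independent of $f$ and $s$.

Next we define $R$, without reference to $f$. Let $\sigma_i=s^{(a+1-\eta)/(r-i)}$ for $0\le i\le j$, and let $\sigma_i=\sigma_j$ for $i>j$. These numbers are nonincreasing, and $s=o(\sigma_j)$ because $r-j\ge a+2$. Let $\theta$ be a bump function that equals $1$ near $0$, and set
$$R(u,\xi)=\sum_{i=0}^{r-a-1}b_i(\xi)\,u^i\,\theta(u/\sigma_i).$$
For $i<j$, take $b_i(\xi)=K\sin(\xi_i/\sigma_i)$. The cells are the boxes in our neighborhood of $\xi=0$ whose $i$th side is an interval on which $b_i$ increases from $-K$ to $K$. Their number is of order $(\sigma_0\cdots\sigma_{j-1})^{-1}$. For $i\ge j$, let $b_i$ be constant on each cell, with independent uniformly random values in $[-K,K]$, and extend it by bump functions so that its derivatives of order $k$ are $O(\sigma_j^{-k})$. The $i$th term of $s^{a+1}R$ has $C^r$ norm $O(s^{a+1}\sigma_i^{i-r})=O(s^\eta)$, as promised.

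Fix $f\in\F$ and a cell. For each $i<j$, the function $b_i-W_i$ has opposite signs on the two faces of the cell orthogonal to the $i$th direction. By the Poincar\'e--Miranda theorem, the cell contains a point $\xi$ with $b_i(\xi)=W_i(\xi)$ for all $i<j$. This point does not depend on the random values. Since $\theta(u/\sigma_i)=1$ for $0\le u\le ns$, condition~\eqref{eq:match} holds at $\xi$ whenever
$$|b_i(\xi)-W_i(\xi)|\le s^{r+\eta-a-1-i}\qquad\text{for }j\le i\le r-a-1.$$
As $r-a-1-j=r-d+1$, the probability of this event is at least a constant times $s^{\binom{r-d+2}2+(r-d+2)\eta}$. Multiplying by the number of cells gives a power of $s$ with exponent
$$\binom{r-d+2}2+(r-d+2)\eta-(a+1-\eta)\sum_{i=0}^{j-1}\frac1{r-i}.$$
This is negative for small $\eta$, and Lemma~\ref{lem:random} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:build}]
Combine Lemma~\ref{lem:assemble} with Propositions~\ref{prop:flow} and~\ref{prop:shear}.
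\end{proof}

\begin{example}\label{ex:baire}
Even for $C^\infty$ maps, the exceptional set in Theorem~\ref{thm:exist} can be large in the sense of Baire. Let $f_1,f_2,\dots$ be a dense sequence in $C^\infty(M)$ with $df_i(o)\ne0$. For each pair $(i,\pi)$, choose a ball near $o$ with coordinates in which $z=f_i$, and a push that translates its central part by $s$ in the direction $u$. Conjugate it by the map $h$ from the proof of Lemma~\ref{lem:assemble}, with amplitude $\exp(-1/s)$ instead of $s^{r+\eta/2}$. The result realizes $\pi$ for $f_i$, and it tends to the identity in $C^\infty$ as $s\to0$. Using disjoint balls, we obtain a $C^\infty$ diffeomorphism of zero entropy for which each $\pi$ is allowed for an open dense set of observables. Hence a residual set of observables has no forbidden patterns.
\end{example}

\section{Computation of $r_c(d)$}\label{sec:rc}

By Theorem~\ref{thm:exist}, we have $r_c(d)\le r$ whenever $\kappa_d(r)>1$. A property that holds for almost every observable holds on a dense set, so Theorem~\ref{thm:build} gives $r_c(d)\ge r$ whenever $r$ satisfies one of its two conditions. For surfaces the two bounds are the largest root of the same polynomial.

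\begin{thm}\label{thm:main}
The critical smoothness for the existence of forbidden patterns satisfies the following.
\begin{enumerate}[(a)]
\item $r_c(2)=(3+\sqrt{11})/2$, the largest root of $2r^2-6r-1$.
\item $d+1<r_c(d)<d+\lceil\sqrt d\,\rceil$ for all $d\ge2$, and $r_c(d)<d+2$ for $d\le6$.
\item $r_c(d)\ge d+\big(\sqrt{2/e}-o(1)\big)\sqrt d$ as $d\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
For $d+1<r\le d+2$, the sum in~\eqref{eq:kappa} equals $2r-2d-1$, so the inequality $\kappa_d(r)>1$ becomes
\begin{equation}\label{eq:quad}
r(r-d-1)>\frac{d(d-1)}4.
\end{equation}
For $d=2$ it reads $r(r-3)>1/2$, while condition (a) of Theorem~\ref{thm:build} reads $r(r-3)<1/2$. This proves (a).

The same condition holds for $r$ slightly larger than $d+1$ in every dimension, which gives the lower bound in (b). Inequality~\eqref{eq:quad} holds at $r=d+2$ when $d\le6$. For any $d\ge2$, the integer $y=\lceil\sqrt d\,\rceil$ satisfies $y^2\ge d$ and $y\ge2$, so
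$$\kappa_d(d+y)>\frac{y^2+y}2-\frac d2\ge1.$$
The strict upper bounds in (b) follow from the continuity of $\kappa_d$.

For (c), fix $0<c<\sqrt{2/e}$, and take $r=d+\lfloor c\sqrt d\rfloor$, $a=\lfloor d/e\rfloor$ and $j=d-a-2$. As $d\to\infty$,
$$\sum_{i=0}^{j-1}\frac1{r-i}=\log\frac r{r-j}+o(1)=1+o(1).$$
The two sides of condition (b) of Theorem~\ref{thm:build} are therefore $(c^2/2+o(1))d$ and $(1/e+o(1))d$, and the condition holds for large $d$.
\end{proof}

Table~\ref{tab:rc} lists the bounds that we obtain in low dimensions. In each of these dimensions, $d+2$ is the smallest integer number of derivatives that forces forbidden patterns. By part (c), this stops being true for large $d$, where $(r_c(d)-d)/\sqrt d$ lies between $0.857$ and $1+o(1)$. We do not know whether this ratio converges, nor what happens on surfaces at the critical exponent itself.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
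\hline
$d$ & lower bound on $r_c(d)$ & upper bound on $r_c(d)$ & derivatives needed\\
\hline
2 & $(3+\sqrt{11})/2\approx3.158$ & $(3+\sqrt{11})/2\approx3.158$ & 4\\
3 & $(4+\sqrt{20})/2\approx4.236$ & $(4+\sqrt{22})/2\approx4.345$ & 5\\
4 & $(5+\sqrt{29})/2\approx5.193$ & $(5+\sqrt{37})/2\approx5.541$ & 6\\
5 & $(6+\sqrt{40})/2\approx6.162$ & $(6+\sqrt{56})/2\approx6.742$ & 7\\
6 & $(7+\sqrt{53})/2\approx7.140$ & $(7+\sqrt{79})/2\approx7.944$ & 8\\
\hline
\end{tabular}
\medskip
\caption{The critical smoothness in dimensions $2$ to $6$.}
\label{tab:rc}
\end{table}

\end{document}
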